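\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}
\begin{center}
{\Large A continuity theorem for potential functions\\[1mm] of random walks and its applications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $a(x)$ be the potential function of a random walk on $\Z^d$. We determine when the convergence of rescaled potential functions forces the convergence of the walks. No moment, symmetry or regularity condition is imposed on the steps. For a limiting L\'evy process with exponent $\Phi$ we give, under a mild non-degeneracy assumption, a necessary and sufficient condition on $\Phi$. It always holds if the limit has mean zero. For a strictly stable limit it holds if and only if $\Phi^2$ is not a L\'evy exponent; on the line this means $\al\max(\rho,1-\rho)>1/2$, where $\al$ is the index and $\rho$ the positivity parameter. For a single walk observed at all scales there is no such restriction, and this yields converses to the known asymptotic formulae for potential and Green functions. As an application we find all scaling limits of the probability that a recurrent walk on $\Z$ hits $R$ before $0$. Each limit other than the constant $1/2$ is equivalent to an explicit condition on the step distribution.

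\medskip\noindent
\textbf{Key words}: potential function; Green measure; continuity theorem; domain of attraction; Tauberian theorem; relative stability\\
\textbf{AMS MSC (2020)}: Primary 60G50, Secondary 60J45, 60F05, 60G52.
\end{abstract}

\section{Introduction and Statements of Results}

Let $S_n=X_1+\dots+X_n$ be a random walk (r.w.) on $\Z^d$ whose steps are independent copies of $X$, and put $\psi(t)=Ee^{it\cdot X}$. Throughout, the support of $X$ is supposed to generate $\Z^d$ as a group. The potential function
\[
a(x)=\sum_{n=0}^\infty\big(P[S_n=0]-P[S_n=-x]\big)
\]
is then well defined \cite[Sections 12 and 28]{S}. For a transient r.w.\ it equals $G(0)-G(-x)$, where $G(x)=\sum_nP[S_n=x]$. We write $\bar a(x)=\frac12[a(x)+a(-x)]$.

Much is known about the passage from the law of $X$ to the behaviour of $a$ at infinity. For walks attracted to a stable law see \cite{Bel} in the recurrent case and \cite{GL}, \cite{W}, \cite{CD}, \cite{Ber} in the transient case. Uchiyama \cite{U} estimates $a$ for general walks on $\Z$ with zero mean. He also obtains a converse when one tail of $X$ is negligible against the other: regular variation of $a$ then characterizes the domains of attraction of index $\al>1$ \cite[Theorem 8, Corollary 9]{U}. He notes that the relations between his conditions are unclear without a restriction of this kind. An example in \cite[Section 8.2]{U} shows where the difficulty lies. Rare long steps may cancel one another exactly, so that $a(x)$ is affected by the arithmetic of steps much longer than $|x|$.

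This paper treats the converse problem for arbitrary walks. For transient walks with non-negative steps it is solved by the Laplace transform. In general one has only the Fourier transform $1/(1-\psi)$. Information on $a$ gives weak convergence of this function, and weak convergence does not commute with taking reciprocals.

By an \emph{exponent} we mean a function $\Phi$ on $\R^d$ such that $Ee^{it\cdot Y_s}=e^{-s\Phi(t)}$ for a L\'evy process $Y$. Let $\D=C_c^\infty(\R^d\setminus\{0\})$, and for $g\in\D$ and $R>0$ put
\[
\hat g(y)=\int g(t)e^{-it\cdot y}dt,\qquad a_R(g)=-\sum_{x\in\Z^d}a(x)\,\hat g(x/R).
\]
The functional $a_R$ describes $a$ on the scale $R$, constant and linear terms being ignored. Its counterpart for the potential kernel of $Y$ is $\int g/\Phi\,dt$. A \emph{scheme} consists of random walks $S^{(k)}$, numbers $R_k\to\infty$ and integers $n_k\to\infty$. We compare two properties of a scheme:
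\begin{align*}
{\rm(P)}&\qquad n_k^{-1}a^{(k)}_{R_k}(g)\longrightarrow\int\frac{g(t)}{\Phi(t)}\,dt\quad\mbox{for every } g\in\D;\\
{\rm(L)}&\qquad S^{(k)}_{n_k}/R_k\longrightarrow Y_1\quad\mbox{in law}.
\end{align*}
The mode of convergence in (P) is weaker than vague convergence of the rescaled Green measures, and weaker than locally uniform convergence of the rescaled potential functions (Lemma \ref{modes}). We assume that
\begin{equation}\label{nd}
\Phi(t)\ne0\ \mbox{ for } t\neq0,\qquad \Re\,\frac1{\Phi(t)}\to\infty\ \mbox{ as } t\to0.
\end{equation}
Then (L) implies (P), by Lemma \ref{fourier}. Call $\Phi$ \emph{resonant} if at least one of the following holds:
\begin{itemize}
\item[(R1)] $\Phi^2$ is an exponent;
\item[(R2)] $(c+\Psi_0)^2-\Phi^2$ is positive definite for some $c>0$ and some exponent $\Psi_0$.
\end{itemize}

\begin{theorem}\label{T1}
Let $\Phi$ be an exponent satisfying \eqref{nd}.

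{\rm(i)} If $\Phi$ is not resonant, then {\rm(P)} implies {\rm(L)} for every scheme.

{\rm(ii)} If $\Phi$ is resonant, there is a scheme that satisfies {\rm(P)} but not {\rm(L)}. The walk $S^{(k)}$ may be taken to be the same for all $k$.
\end{theorem}

For the limits of most interest the criterion takes a simple form.

\begin{corollary}\label{C2}
{\rm(i)} If $EY_1=0$ and $\Phi(t)\ne0$ for $t\ne0$, then {\rm(P)} and {\rm(L)} are equivalent.

{\rm(ii)} Let $Y$ be strictly stable of index $\al$, with $Y_1$ not concentrated on an affine hyperplane. Then {\rm(P)} and {\rm(L)} are equivalent for all schemes if and only if $\Phi^2$ is not an exponent. For isotropic $Y$ this means $\al>1$. For $d=1$ and $\rho=P[Y_1>0]$ it means
\begin{equation}\label{half}
\al\max(\rho,1-\rho)>1/2 .
\end{equation}
\end{corollary}

Thus the continuity theorem fails for the symmetric Cauchy process on the line, but holds for the same process with any non-zero drift.

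The failures in Theorem \ref{T1}(ii) need a sparse sequence of scales. The next theorem shows that they do not occur for one walk observed at all scales. Here the form of the limit need not be known in advance.

\begin{theorem}\label{T3}
Let $T$ be regularly varying with index $\al>0$. Suppose that
\[
D(g)=\lim_{R\to\infty}a_R(g)/T(R)\qquad(R\mbox{ an integer})
\]
exists for every $g\in\D$, and that the support of the distribution $D$ spans $\R^d$. Then $\al\le2$ and
\[
T(R)\big[1-\psi(t/R)\big]\longrightarrow\Phi(t),
\]
where $\Phi\not\equiv0$ is the exponent of a strictly $\al$-stable process $Y$, and $D=1/\Phi$ on $\{\Phi\neq0\}$. In particular $S_n/B_n\to Y_1$ in law if $B_n\to\infty$ and $T(B_n)\sim n$.
\end{theorem}

\begin{corollary}\label{C4}
Let $S$ be transient, regard $G$ as a measure on $\R^d$, and let $T$ be as above. Suppose that $G(R\,\cdot)/T(R)$ converges vaguely to a Radon measure that is not invariant under any non-zero translation. Then the conclusions of Theorem \ref{T3} hold.
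\end{corollary}

The hypothesis is satisfied if $G(x)=|x|^{-d}T(|x|)\{\omega(x/|x|)+o(1)\}$ with $0<\al<d$ and a continuous function $\omega\not\equiv0$. For $d=1$ and $\al<1$ it is enough that $G([0,x])/T(x)$ and $G([-x,0])/T(x)$ have finite limits, not both zero. So the renewal theorem with infinite mean has a converse for two-sided walks.

Now let $S$ be recurrent on $\Z$. Denote by $\sigma^x_y$ the first time that $x+S$ visits $y$. We ask when there exists
\begin{equation}\label{hlim}
h(\lam)=\lim_{R\to\infty,\ x/R\to\lam}P[\sigma^x_R<\sigma^x_0]\qquad\mbox{for all } 0<\lam<1 .
\end{equation}
As in \cite{U} put $\mu_\pm(x)=P[\pm X>x]$, $\mu=\mu_++\mu_-$ and $A(x)=\int_0^x(\mu_+-\mu_-)dy$. The r.w.\ is \emph{relatively stable} if $S_n/B_n$ tends in probability to $1$ or to $-1$ for some $B_n>0$. In that case $A$ has no zero on some half line $[x_0,\infty)$, and we put $M_\pm(x)=\int_{x_0}^x\mu_\pm(y)A(y)^{-2}dy$.

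\begin{theorem}\label{T5}
Let $S$ be a recurrent r.w.\ on $\Z$, and let $p,q\ge0$, $p+q=1$.

{\rm(i)} For $1<\al<2$ the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $EX=0$, $\mu$ is regularly varying with index $-\al$, and $\mu_-/\mu\to q$;
\item[{\rm(b)}] $\bar a$ is regularly varying with index $\al-1$, and $a(x)/2\bar a(x)\to q$ as $x\to+\infty$;
\item[{\rm(c)}] \eqref{hlim} holds with $h(\lam)=q\lam^{\al-1}+p\{1-(1-\lam)^{\al-1}\}$.
\end{itemize}

{\rm(ii)} The following are equivalent: {\rm(a)} $EX=0$ and $X$ is in the domain of attraction of the normal law; {\rm(b)} $\bar a$ is regularly varying with index $1$; {\rm(c)} \eqref{hlim} holds with $h(\lam)=\lam$.

{\rm(iii)} For $q\ne1/2$, \eqref{hlim} holds with $h\equiv q$ if and only if $S$ is relatively stable and $M_-/(M_-+M_+)\to q$.

{\rm(iv)} No limit can occur in \eqref{hlim} other than these and the constant $1/2$.
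\end{theorem}

In (i) and (ii) the implications (a)$\Rightarrow$(b) are known (\cite{Bel}, \cite[Proposition 61]{U}), and the sufficiency in (iii) follows from \cite[Theorem 7]{U}. What we add are the converses and (iv). They remove the one-sidedness assumption from the part of \cite[Corollary 9]{U} that concerns the potential function. We do not characterize the case $h\equiv1/2$.

\begin{remark}
Earlier converse results rely on symmetry or on one-sidedness. Kesten \cite{K} showed that a symmetric r.w.\ is attracted to a stable law of index $\al\in(1,2]$ if its expected occupation times vary regularly with index $1-1/\al$; see \cite{BH} for the completely asymmetric case. Potential measures of isotropic processes are studied in \cite{CGT}. For reversible chains Croydon \cite{Cr} deduces convergence of the processes from that of the resistance metrics, under a non-explosion condition. Theorem \ref{T1} assumes nothing of this kind, and decides when tightness is automatic. The model for a resonant exponent is Spitzer's \cite{S2} representation of the Cauchy process as the trace of planar Brownian motion on a line; see \cite{Kw} for traces of other diffusions.
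\end{remark}

We write $C$ for constants whose values may change, and $K_m=\{t:1/m\le|t|\le m\}$. Section 2 collects elementary facts. Section 3 describes the trace on $\R^d\times\{0\}$ of a walk on $\R^d\times\Z^d$. Theorem \ref{T1} is proved in Section 4. There we show that under (P) the long steps can be recorded by an extra lattice coordinate, and that $\Phi$ is the limit of the corresponding traces. Theorem \ref{T3} is proved in Section 5, which does not depend on Sections 3 and 4. Applications are in Section 6, and Section 7 returns to Uchiyama's example.

\section{Preliminaries}

For a finite measure $\nu$ and a function $e$ of modulus one put $\nu[e]=\int(1-e)d\nu$. We have $1-e_1e_2=(1-e_1)+(1-e_2)-(1-e_1)(1-e_2)$ and $|1-e|^2=2\Re(1-e)$. Hence, by the Schwarz inequality,
\begin{equation}\label{CS}
\big|\nu[e_1e_2]-\nu[e_1]-\nu[e_2]\big|\le2\sqrt{\Re\nu[e_1]\,\Re\nu[e_2]}.
\end{equation}
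We use the following standard facts (cf.\ \cite[Section 7]{BF}, \cite[Chapter XVII]{F}).
\begin{itemize}
\item[(E1)] Every exponent is a locally uniform limit of exponents $\int(1-e^{it\cdot x})\nu(dx)$ with $\nu$ carried by a finite subset of $\mathbb{Q}^d$. If exponents converge pointwise to a continuous function, the limit is an exponent and the convergence is locally uniform.
\item[(E2)] For an exponent $\Psi$, the functions $|\Psi|^{1/2}$ and $(\Re\Psi)^{1/2}$ are even and subadditive. Their zero sets are closed subgroups, so each is either $\R^d$ or a null set.
\item[(E3)] If exponents $\Psi_k$ satisfy $\lim_{\delta\downarrow0}\limsup_k\sup_{|t|\le\delta}|\Psi_k(t)|=0$, then a subsequence converges locally uniformly to an exponent.
\end{itemize}
[(E2) and (E3) follow from \eqref{CS}, (E1) and the Arzel\`a--Ascoli theorem.]

\begin{lemma}\label{fourier}
The function $a$ is non-negative and subadditive. If $g\in\D$ is supported in $(-\pi R,\pi R)^d$, then
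\[
a_R(g)=\int\frac{g(t)}{1-\psi(t/R)}\,dt .
\]
\end{lemma}

\begin{proof}
For $0<s<1$ put $G_s(x)=\sum_ns^nP[S_n=x]$ and $a_s(x)=G_s(0)-G_s(-x)$. The ratio $f_s(x)=G_s(x)/G_s(0)$ is the generating function of the first $n\ge0$ with $S_n=x$. Thus $f_s(x)f_s(y)\le f_s(x+y)\le1$, and $a_s$ is non-negative and subadditive. By Abel's theorem $a_s\to a$ as $s\uparrow1$. This gives the first assertion, and also $a_s(x)\le C|x|$ uniformly in $s$.

By Poisson's formula $\sum_x\hat g(x/R)=0$. Therefore
\[
-\sum_xa_s(x)\hat g(x/R)=\sum_xG_s(-x)\hat g(x/R)=\int\frac{g(t)}{1-s\psi(t/R)}\,dt .
\]
Since $\psi(t/R)\neq1$ on the support of $g$, we may let $s\uparrow1$.
\end{proof}

Given a scheme, let $\nu_k$ be $n_k$ times the law of $X^{(k)}/R_k$, and put
\begin{equation}\label{Psik}
\Psi_k(t)=n_k\big[1-\psi^{(k)}(t/R_k)\big]=\int(1-e^{it\cdot x})\nu_k(dx).
\end{equation}
By Lemma \ref{fourier}, (P) says that $1/\Psi_k\to1/\Phi$ as distributions on $\R^d\setminus\{0\}$. On the other hand (L) is equivalent to $\Psi_k\to\Phi$ \cite[Section XVII.1]{F}.

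\begin{lemma}\label{modes}
{\rm(i)} If the $S^{(k)}$ are transient and $n_k^{-1}G^{(k)}(R_k\,\cdot)$ converges vaguely to a Radon measure $\Gamma$, then $\Gamma$ is bounded on unit cubes and $n_k^{-1}a^{(k)}_{R_k}(g)\to\int\hat g(-y)\Gamma(dy)$.

{\rm(ii)} If $n_k^{-1}R_k^d\,a^{(k)}(\lfloor R_ky\rfloor)$ converges locally uniformly to a continuous function $a_*(y)$, then $n_k^{-1}a^{(k)}_{R_k}(g)\to-\int a_*\hat g\,dy$.
\end{lemma}

\begin{proof}
The function $\hat g$ decreases rapidly, so it is enough to have a polynomial bound that is uniform in $k$. In (i) the strong Markov property gives $G^{(k)}(x+I)\le G^{(k)}(I-I)$ for every cube $I$. In (ii) subadditivity bounds the rescaled functions by $C(1+|y|)$.
\end{proof}

\section{The trace of a random walk on a subgroup}

Let $z_y$, $y\in\Z^d\setminus\{0\}$, be commuting indeterminates. A \emph{bridge} is a finite, possibly empty, sequence $y_1,\dots,y_n$ of non-zero vectors with sum zero. Its weight is $z_{y_1}\cdots z_{y_n}$. Let $U(z)$ be the formal sum of the weights of all bridges. Then $U=1/(1-Q)$, where $Q(z)$ is the sum over the non-empty bridges that first return to zero at their last step.

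The proof of the next lemma combines Spitzer's cyclic rearrangement \cite{S1} with the decomposition by nesting that is familiar from non-crossing partitions \cite{NS}.

\begin{lemma}\label{formal}
The series $H=1-(1-Q)^2$ has non-negative coefficients, and no terms of degree less than two.
\end{lemma}

\begin{proof}
Replace $z$ by $sz$ and regard all series as series in $s$. Order $\Z^d$ lexicographically. A \emph{loop} is a bridge whose partial sums are all $\ge0$. Let $L$ be the series of all loops, and $L_0$ that of the non-empty loops that first return to zero at their last step. Then $L=1/(1-L_0)$.

Rotate a non-empty bridge so that it starts just after the last minimum of its partial sums. The result is a loop, and the old first step lies in its first $L_0$-factor. Conversely, a loop with a marked step in that factor determines the bridge. Hence $U-1=sL_0'L=sL'/L$. With $\phi=sL$ this reads
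\begin{equation}\label{U}
U=s\phi'/\phi .
\end{equation}

Call a non-empty loop \emph{primitive} if no proper non-empty block of consecutive steps in it is a loop. We claim that every non-empty loop has a unique representation
\[
y_1\,\ell_1\,y_2\,\ell_2\cdots y_m\,\ell_m
\]
in which $y_1\cdots y_m$ is primitive and the $\ell_i$ are loops.

For existence, read the loop from the left, and after each $y_i$ take for $\ell_i$ the longest loop that starts there. Then $y_1\cdots y_m$ is a loop. If a block $y_i\cdots y_j$ with $i\ge2$ were a loop, $\ell_{i-1}$ would not be the longest. If $y_1\cdots y_j$ with $j<m$ were a loop, then so would be $y_{j+1}\cdots y_m$, which has just been excluded. For uniqueness, suppose that in some representation a loop starting after $y_i$ ends in $y_j\ell_j$, with $j>i$. Then $y_{i+1}\cdots y_j$ has non-negative partial sums and a total $\le0$. It is therefore a loop, contrary to primitivity. So each $\ell_i$ must be the longest one.

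Let $\Pi_m$ be the total weight of the primitive loops of length $m$, and put $\Pi(w)=1+\sum_m\Pi_mw^m$. As zero steps are excluded, $\Pi_1=0$. The claim says that $\phi=s\Pi(\phi)$. Differentiating this and using \eqref{U} we get $Q=s\Pi'(\phi)$. Put $W=(1-Q)/s=s^{-1}-\Pi'(\phi)$. Then \eqref{U} becomes $\phi'=\phi/(s^2W)$, so that
\[
(W^2)'=-2s^{-2}W-2s^{-2}\phi\,\Pi''(\phi).
\]
Since $s^{-2}H=s^{-2}-W^2$, it follows that
\[
\frac{d}{ds}\big(s^{-2}H\big)=\frac2{s^2}\big[\phi\,\Pi''(\phi)-\Pi'(\phi)\big]
=\frac2{s^2}\sum_{m\ge3}m(m-2)\Pi_m\phi^{m-1}.
\]
The right side has non-negative coefficients, and $H=4\Pi_2s^2+O(s^3)$.
\end{proof}

Now let $\nu$ be a finite measure on $\R^d\times\Z^d$, with points $(x,y)$. Put $c=\nu\{y\ne0\}$ and
\[
\Psi(t,u)=\int\big(1-e^{it\cdot x+2\pi iu\cdot y}\big)d\nu,\qquad \Psi_0(t)=\int_{\{y=0\}}(1-e^{it\cdot x})\,d\nu .
\]
For a finite measure $N$ on $\R^d$ write $\tilde N(t)=\int e^{it\cdot x}N(dx)$. The function $\La_\lam$ below is the exponent, killing included, of the compound Poisson process with jump measure $\nu$, killed at rate $\lam$ and watched only while $y=0$.

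\begin{proposition}\label{trace}
There are functions $\La_\lam$ on $\R^d$, $\lam\ge0$, with the following properties.

{\rm(i)} $|\La_0|\le2|\La_\lam|$, and
\[
\La_\lam(t)\int_{[0,1]^d}\frac{du}{\lam+\Psi(t,u)}=1
\]
whenever $\lam+\Psi(t,\cdot)$ has no zero.

{\rm(ii)} $\La_0=\Psi_0+c-\tilde N$ for a measure $N$ of mass at most $c$. If $c>0$, then $|\tilde N|\le c^2/|c+\Psi_0|$.

{\rm(iii)} $(c+\Psi_0)^2-\La_0^2=\tilde N_*$ for a finite measure $N_*$.
\end{proposition}

\begin{proof}
If $c=0$ take $\La_\lam=\lam+\Psi_0$. Let $c>0$. Put $\beta_\lam=\lam+c+\Psi_0$, and $z_y(t)=\int e^{it\cdot x}\nu(dx\times\{y\})$ for $y\neq0$. Then $\sum_y|z_y|\le c\le|\beta_\lam|$. Denote by $Q_n$ and $H_n$ the terms of degree $n$ in $Q$ and $H$. The number $Q(z(0)/c)$ is a return probability, and the coefficients of $H$ are at most those of $2Q$. Hence the series below converge absolutely, uniformly in $\lam$ on bounded sets. Define
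\[
\La_\lam=\beta_\lam\big[1-Q(z/\beta_\lam)\big]=\beta_\lam-\sum_{n\ge2}Q_n(z)\,\beta_\lam^{1-n}.
\]
We have $\lam+\Psi(t,u)=\beta_\lam-\sum_yz_ye^{2\pi iu\cdot y}$. For $\lam>0$, expansion in a geometric series shows that the integral in (i) equals $\beta_\lam^{-1}U(z/\beta_\lam)$. This is the identity in (i). The case $\lam=0$ follows by continuity.

The function $1/\beta_\lam=\int_0^\infty e^{-s(\lam+c+\Psi_0)}ds$ is the transform of a measure that decreases with $\lam$. Hence $\La_\lam=\beta_\lam-\tilde N_\lam$ with measures $N_\lam\le N_0$. Moreover
\[
|\tilde N_0|\le c\sum_{n\ge2}Q_n(z(0)/c)\,(c/|\beta_0|)^{n-1}\le c^2/|\beta_0| ,
\]
which proves (ii). It follows that
\[
|\La_\lam-\La_0|\le\lam+\tilde N_0(0)-\tilde N_\lam(0)\le\lam+c-\tilde N_\lam(0)\le\Re\La_\lam ,
\]
and so $|\La_0|\le2|\La_\lam|$. Finally $\beta_0^2-\La_0^2=\sum_{n\ge2}H_n(z)\beta_0^{2-n}$, and (iii) follows from Lemma \ref{formal}.
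\end{proof}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C2}}

In 4.1 and 4.2 we suppose \eqref{nd} and (P), and use the notation \eqref{Psik}.

\medskip\noindent
\textbf{4.1.} {\sc Construction of the extra coordinate.}
\medskip

We first find low frequencies at which $\Psi_k$ is much smaller than anywhere on a given annulus. Let $e_1,\dots,e_d$ be the standard basis. Fix $m$ and put
\[
\lam_k=\min_{K_{2m}}|\Psi_k|,\qquad B_j=\{t:|t-se_j|\le s/2d\}.
\]
For large $k$ we have $\lam_k>0$, but $\lam_k$ may tend to zero.

\begin{lemma}\label{freq}
Let $0<\ep<1$. If $s>0$ is small enough, then for all large $k$ each ball $B_j$ contains a point $t_j$ with $|\Psi_k(t_j)|\le\ep\lam_k$.
\end{lemma}

\begin{proof}
Put $r_k=\Re(1/\Psi_k)=\Re\Psi_k/|\Psi_k|^2$ and $r=\Re(1/\Phi)$. As $r_k\ge0$, (P) implies that $r_kdt\to r\,dt$ vaguely on $\R^d\setminus\{0\}$. Choose $v_k\in K_{2m}$ with $|\Psi_k(v_k)|=\lam_k$, and let $s\le1/6m$.

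Suppose that $t\in B_j$ and $|\Psi_k(t)|>\ep\lam_k$. By (E2),
\[
|\Psi_k(t+lv_k)|\le9\ep^{-1}|\Psi_k(t)|\qquad(l=1,2).
\]
Since $t=2(t+v_k)-(t+2v_k)$, (E2) also gives
\[
\Re\Psi_k(t)\le5\big[\Re\Psi_k(t+v_k)+\Re\Psi_k(t+2v_k)\big].
\]
Therefore $r_k(t)\le405\,\ep^{-2}[r_k(t+v_k)+r_k(t+2v_k)]$.

If this holds throughout $B_j$ for infinitely many $k$, integrate over $B_j$ and pass to a subsequence along which $v_k$ converges. The result is
\[
\min_{B_j}r\le810\,\ep^{-2}\max_{K_{6m}}r .
\]
By \eqref{nd} this is false for small $s$.
\end{proof}

\begin{lemma}\label{lift}
Let $m\ge1$ and $0<\eta\le1/6$. For all large $k$ there is a Borel map $y:\R^d\to\Z^d$ with the following property. If $\nu$ is the image of $\nu_k$ under $x\mapsto(x,y(x))$, then the function $\La_0$ of Proposition \ref{trace} satisfies
\[
|\La_0/\Phi-1|\le45\eta\quad\mbox{on } K_m .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{freq} with $\ep=\eta^2/9d^2$, and write $\lam=\lam_k$. Let $J$ be the matrix with columns $t_1,\dots,t_d$. Then $\|s^{-1}J-I\|\le1/2$. Fix $s$ so small that, for all such $J$,
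\begin{equation}\label{small}
t+Ju\in K_{2m},\quad\Big|\frac{\Phi(t)}{\Phi(t+Ju)}-1\Big|\le\frac\eta2\qquad\big(t\in K_m,\ u\in[-1,1]^d\big).
\end{equation}
Define $y(x)\in\Z^d$ and $\zeta(x)\in[-\pi,\pi)^d$ by
\[
t_j\cdot x=2\pi y_j(x)+\zeta_j(x),\qquad j=1,\dots,d .
\]
On $[-\pi,\pi]$ we have $\theta^2\le5(1-\cos\theta)$ and $|\theta-\sin\theta|\le\theta^2$. Hence $\int\zeta_j^2\,d\nu_k\le5\ep\lam$ and $|\int\zeta_j\,d\nu_k|\le6\ep\lam$. By Taylor's formula,
\begin{equation}\label{zeta}
\big|\nu_k[e^{iu\cdot\zeta}]\big|\le9d^2\ep\lam=\eta^2\lam\qquad\big(u\in[-1,1]^d\big).
\end{equation}

For $t\in K_m$ and $u\in[-1,1]^d$ put $Z=\Psi_k(t+Ju)$ and $Z'=\Psi(t,u)$. The exponentials in the two defining integrals differ by the factor $e^{iu\cdot\zeta}$. By \eqref{CS} and \eqref{zeta},
\[
|Z-Z'|\le\eta^2\lam+2\eta\sqrt{\lam\min(\Re Z,\Re Z')} .
\]
Since $|Z|\ge\lam$, this gives $|Z-Z'|\le|Z|/2$. In particular $Z'\ne0$ and $|\lam+Z'|\le3\min(|Z|,|Z'|)$. It also gives $|Z-Z'|\le2\eta(\lam+\Re Z')$. Consequently
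\begin{equation}\label{recip}
\Big|\frac1Z-\frac1{Z'}\Big|\le18\eta\,\Re\frac1{\lam+Z'} .
\end{equation}

Take a smooth $w\ge0$, supported in $[-1,1]^d$, with $\sum_{n\in\Z^d}w(u+n)=1$. Put
\[
I_k(t)=\int\frac{w(u)}{\Psi_k(t+Ju)}\,du .
\]
Integrate \eqref{recip} against $w$. As $Z'$ is $\Z^d$-periodic in $u$, Proposition \ref{trace}(i) yields
\[
\Big|I_k(t)-\frac1{\La_0(t)}\Big|\le\frac{18\eta}{|\La_\lam(t)|}\le\frac{36\eta}{|\La_0(t)|},
\]
that is, $|\La_0I_k-1|\le36\eta$ on $K_m$.

For our fixed $s$, the test functions $w(J^{-1}(\cdot-t))/|\det J|$ lie in a compact subset of $\D$. By the Banach--Steinhaus theorem the convergence in (P) is uniform on that subset. Together with \eqref{small} this gives $|\Phi I_k-1|\le\eta$ on $K_m$ for large $k$. Hence $|\La_0/\Phi-1|\le37\eta/(1-\eta)\le45\eta$.
\end{proof}

\noindent
\textbf{4.2.} {\sc Proof of Theorem \ref{T1}(i).}
\medskip

In Lemma \ref{lift} let $m\to\infty$ and $\eta\to0$ sufficiently slowly with $k$. Denote the resulting $c$, $\Psi_0$, $\La_0$ by $c_k$, $\Psi_{0,k}$, $\La^{(k)}$. Then $\La^{(k)}(t)\to\Phi(t)$ for $t\ne0$.

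By Proposition \ref{trace}(ii), $\La^{(k)}$ is an exponent plus a constant $\kappa_k\ge0$. We have $\limsup\kappa_k\le\Re\Phi(t)$ for every $t\ne0$, so $\kappa_k\to0$. By (E1), $\La^{(k)}\to\Phi$ locally uniformly on $\R^d$.

Proposition \ref{trace}(ii) also gives $|\Psi_k-\La^{(k)}|\le2c_k$. So (L) holds if $c_k\to0$. Otherwise we pass to a subsequence along which $c_k\to c\in(0,\infty]$, and show that $\Phi$ is resonant.

Put $\varphi_k=c_k/(c_k+\Psi_{0,k})$. This is a characteristic function, and $\Re\varphi_k\ge|\varphi_k|^2$. By Proposition \ref{trace}(ii), $\Re\La^{(k)}\ge c_k(1-|\varphi_k|)$. Hence
\begin{equation}\label{phi}
|1-\varphi_k|^2\le1-|\varphi_k|^2\le2\,\Re\La^{(k)}/c_k .
\end{equation}

If $c=\infty$, then $\varphi_k\to1$. By Proposition \ref{trace}(iii), $c_k^2-(\varphi_k\La^{(k)})^2$ is the transform of a finite measure. Thus $(\varphi_k\La^{(k)})^2-\kappa_k^2$ is an exponent. These functions converge to $\Phi^2$, so (R1) holds.

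If $c<\infty$, then \eqref{phi} shows that (E3) applies to $\Psi_{0,k}=c_k(1-\varphi_k)/\varphi_k$. Let $\Psi_0$ be a limit point. By Proposition \ref{trace}(iii), $(c+\Psi_0)^2-\Phi^2$ is a limit of positive definite functions, so (R2) holds. \qed

\medskip\noindent
\textbf{4.3.} {\sc Proof of Theorem \ref{T1}(ii).}
\medskip

For $c>0$, an exponent $\Psi_0$ and a characteristic function $\chi$, put
\[
\Theta(t,\theta)=\Psi_0(t)+\tfrac c2\big(1-\chi(t)e^{i\theta}\big)+\tfrac c2\big(1-e^{-i\theta}\big),\qquad \Delta=(c+\Psi_0)^2-c^2\chi .
\]
If $\Theta(t,\theta)=0$, then $e^{i\theta}=\chi(t)=1$ and $\Psi_0(t)=0$, so that $\Delta(t)=0$. Where $\Delta(t)\ne0$, let $f(t)$ be the mean of $1/\Theta(t,\theta)$ over $\theta\in[0,2\pi]$. The identity $\sum\binom{2n}n(v/4)^n=(1-v)^{-1/2}$ shows that $f^2=1/\Delta$. Clearly $\Re f\ge0$. Note also that $\Re\Phi>0$ almost everywhere, by \eqref{nd} and (E2).

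Under (R2), Bochner's theorem provides $\chi$ with $\Delta=\Phi^2$, and then $f=1/\Phi$ almost everywhere. Under (R1), take $\chi=1$ and $\Psi_0=\Phi^2/2c$. Then $\Delta=\Phi^2(1+\Phi^2/4c^2)$, so $|f|\le1/|\Phi|$ and $f\to1/\Phi$ almost everywhere as $c\to\infty$.

For $M>0$ the function $t\mapsto\Theta(t,Mt\cdot e_1)$ is an exponent, and its real part at $\pi e_1/M$ is at least $c$. As $M\to\infty$ its reciprocal tends to $f$ in the weak$^*$ topology of $L^\infty(K_k)$, for each $k$. Such convergence is uniform on sets of test functions that are bounded in $C^1$. Hence in both cases there are $c_0>0$ and exponents $\Theta_k$, without zeros in $K_k$, such that
\begin{equation}\label{Theta}
\sup_g\Big|\int g\Big(\frac1{\Theta_k}-\frac1\Phi\Big)dt\Big|<\frac1k,\qquad \max_{|t|\le1/k}\Re\Theta_k(t)>c_0 .
\end{equation}
Here $g$ ranges over the functions in $\D$ that are supported in $K_k$ and have $C^1$ norm at most one. These properties persist under small uniform perturbations on $\{|t|\le k\}$. By (E1) we may thus suppose that $\Theta_k=\int(1-e^{it\cdot x})\pi_k(dx)$, with $\pi_k$ carried by a finite subset of $\mathbb{Q}^d$. Choose $\delta_k\in(0,1)$ such that the properties persist under perturbations of $\Theta_k$ of size at most $2\delta_k$.

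We superpose the $\pi_k$ as in Doeblin's construction of universal laws \cite[Section XVII.9]{F}. Start with mass $1/4d$ at each of the points $\pm e_j$, and put $n_0=\delta_0=1$. For $k=1,2,\dots$ first choose an integer $n_k\ge k$ such that
\[
n_j\,\pi_k(\R^d)/n_k\le2^{-k-1}\delta_j\qquad\mbox{for all } 0\le j<k .
\]
Let $\Xi_k$ be the exponent of the measure built so far. Choose an integer $R_k\ge k$ that multiplies the support of $\pi_k$ into $\Z^d$ and satisfies $n_k|\Xi_k(t/R_k)|\le\delta_k$ for $|t|\le k$. Then add mass $\pi_k\{x\}/n_k$ at each point $R_kx$.

The total mass is at most one. We place the remainder at the origin, and take the result as the law of $X$. By construction
\[
\big|n_k[1-\psi(t/R_k)]-\Theta_k(t)\big|\le2\delta_k\qquad(|t|\le k).
\]
So \eqref{Theta} holds with $\Psi_k$ in place of $\Theta_k$. The first inequality gives (P). The second shows that $\Psi_k$ does not converge to $\Phi$ locally uniformly, so (L) fails. \qed

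\medskip\noindent
\textbf{4.4.} {\sc Proof of Corollary \ref{C2}.}
\medskip

If $\Phi$ is resonant, then $(\varphi\Phi)^2$ is an exponent for some characteristic function $\varphi$. Under (R1) take $\varphi=1$. Under (R2) take $\varphi=c/(c+\Psi_0)$; with $\chi$ as in 4.3 we have $(\varphi\Phi)^2=c^2(1-\varphi^2\chi)$.

(i) Here $\Phi(t)=o(|t|)$. Since $Y_1$ is not concentrated on a hyperplane, $\Re\Phi(t)\ge|t|^2/C$ near $0$. So \eqref{nd} holds. By (E2), an exponent that is $o(|t|^2)$ vanishes identically. Hence $(\varphi\Phi)^2$ cannot be an exponent.

(ii) Here $\Phi(rt)=r^\al\Phi(t)$ and $\Re\Phi(t)>0$ for $t\ne0$, so \eqref{nd} holds. If $(\varphi\Phi)^2$ is an exponent, then so is $\Phi^2(t)=\lim_{r\to\infty}r^{2\al}(\varphi\Phi)^2(t/r)$. Thus resonance is equivalent to (R1). The function $|t|^{2\al}$ is an exponent if and only if $\al\le1$. On the line, the non-zero strictly stable exponents are exactly the functions
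\[
C|t|^\al\exp\{-i\pi\al(\rho-\tfrac12)\,{\rm sgn}\,t\},\qquad \al>0,\quad0\le\rho\le1,\quad\al\max(\rho,1-\rho)\le1,
\]
and $\rho=P[Y_1>0]$ (see \cite{Z}). Squaring replaces $(\al,\rho)$ by $(2\al,\rho)$, which gives \eqref{half}. \qed

\section{Proof of Theorem \ref{T3}}

Put $\Psi_R(t)=T(R)[1-\psi(t/R)]$. By Lemma \ref{fourier}, $1/\Psi_R\to D$ as distributions on $\R^d\setminus\{0\}$. Choose a basis of $\R^d$ in the support of $D$. Choose closed balls $V_1,\dots,V_d$ about its elements, so small that every choice of points $v_j\in V_j$ is again a basis. Put
\[
l=\sum_{j}\max_{v\in V_j}|v|,\qquad \omega(R)=\max_{|t|\le l/R}|1-\psi(t)|^{1/2},\qquad\ep(R)=T(R)\,\omega(R)^2 .
\]

\begin{lemma}\label{chain}
$\ep(R)$ is bounded as $R\to\infty$.
\end{lemma}

\begin{proof}
Take $g_j\in\D$ supported in $V_j$ with $D(g_j)\ne0$. Since $\int g_j/\Psi_R\,dt\to D(g_j)$, for each large $R$ there are points $v_j(R)\in V_j$ with $|\Psi_R(v_j(R))|\le C$.

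Let $|t|\le l/R$. Expand $2Rt$ in the basis $v_j(2R)$ and take integer parts of the coefficients. This gives
\[
t=\sum_jm_j\frac{v_j(2R)}{2R}+t',\qquad m_j\in\Z,\quad|m_j|\le C,\quad|t'|\le\frac l{2R}.
\]
By (E2), $\omega(R)\le C\,T(2R)^{-1/2}+\omega(2R)$. As $\omega(\infty)=0$ and $\al>0$, iteration and Potter's bounds \cite[Theorem 1.5.6]{BGT} yield
\[
\omega(R)\le C\sum_{n\ge1}T(2^nR)^{-1/2}\le C\,T(R)^{-1/2}.\qedhere
\]
\end{proof}

For every positive integer $m$,
\begin{equation}\label{equi}
\max_{|t|\le l/m}|\Psi_R(t)|=\ep(mR)\,T(R)/T(mR).
\end{equation}
By Lemma \ref{chain} and (E3), the sequence $\Psi_R$ is relatively compact for locally uniform convergence, and its limit points are exponents.

If $\Phi$ is a limit point, then $D=1/\Phi$ on the open set $\{\Phi\neq0\}$. By (E2) this set is dense unless $\Phi\equiv0$. So there is at most one non-zero limit point. Furthermore
\[
\Psi_{R+1}(t)=\frac{T(R+1)}{T(R)}\,\Psi_R\Big(\frac{Rt}{R+1}\Big),
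\]
so that $\Psi_{R+1}-\Psi_R\to0$ locally uniformly. A relatively compact sequence with this property cannot have exactly two limit points. Hence $\Psi_R$ converges to an exponent $\Phi$. By the regular variation of $T$ we have $\Phi(rt)=r^\al\Phi(t)$ for $r>0$.

It remains to exclude $\Phi\equiv0$. In that case $\ep(R)\to0$, and there are integers $R_k\to\infty$ with $\ep(R_k)=\max_{R\ge R_k}\ep(R)>0$. By \eqref{equi}, (E3) applies to the exponents $\Psi_{R_k}/\ep(R_k)$. Each has maximum modulus one on $\{|t|\le l\}$, so a subsequence converges to an exponent $\Phi_*\not\equiv0$. For every $g\in\D$ supported in $\{\Phi_*\ne0\}$,
\[
\int\frac g{\Phi_*}\,dt=\lim\ \ep(R_k)\int\frac g{\Psi_{R_k}}\,dt=0\cdot D(g)=0,
\]
which is absurd. Thus $\Phi\not\equiv0$. By (E2), $|\Phi(2t)|\le4|\Phi(t)|$, so $\al\le2$. The convergence of $S_n/B_n$ follows from the locally uniform convergence of $\Psi_R$. \qed

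\section{Applications}

\textbf{6.1.} {\sc Green measures: proof of Corollary \ref{C4}.}
\medskip

Let $\Gamma$ be the vague limit. By Lemma \ref{modes}(i), $D$ exists and is the restriction to $\R^d\setminus\{0\}$ of the Fourier transform of $\Gamma$. Suppose that its support is orthogonal to a vector $e\ne0$. Let $f$ be a Schwartz function whose Fourier transform has compact support. Then $\Gamma*f$ is bounded, and its Fourier transform is annihilated by a power of $t\cdot e$. So on each line parallel to $e$ the function $\Gamma*f$ is a bounded polynomial, hence constant. Thus $\Gamma$ is invariant under translation by $e$, contrary to the hypothesis. Theorem \ref{T3} therefore applies. \qed

\medskip\noindent
\textbf{6.2.} {\sc Consequences of the convergence of hitting probabilities.}
\medskip

Let $S$ be recurrent on $\Z$, and put $b(x)=\frac12[a(x)-a(-x)]$. We recall that $\bar a(x)\to\infty$ as $x\to\infty$, and that for $0<x<R$,
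\begin{equation}\label{hit}
P[\sigma^x_R<\sigma^x_0]=\frac{a(x)+a(-R)-a(x-R)}{2\bar a(R)}
\end{equation}
(see \cite[Sections 29 and 30]{S}, \cite[Section 7]{U}). With $y=R-x$ the right side equals
\begin{equation}\label{hit2}
\frac12+\frac{\bar a(x)-\bar a(y)}{2\bar a(R)}+\frac{b(x)+b(y)-b(R)}{2\bar a(R)} .
\end{equation}

Suppose \eqref{hlim}. Because of the way the limit is taken, $h$ is continuous and the convergence is locally uniform on $(0,1)$. Put
\[
h_1(\lam)=h(\lam)-h(1-\lam),\qquad h_2(\lam)=h(\lam)+h(1-\lam)-1 .
\]
Interchanging $x$ and $y$ in \eqref{hit2}, we find that as $x/R\to\lam$,
\begin{equation}\label{two}
\frac{\bar a(x)-\bar a(y)}{\bar a(x+y)}\to h_1(\lam),\qquad\frac{b(x)+b(y)-b(x+y)}{\bar a(x+y)}\to h_2(\lam).
\end{equation}
Below we take integer parts of arguments. This causes no error in the limit, since $a(x+1)-a(x)$ is bounded and $\bar a\to\infty$.

\begin{lemma}\label{RV}
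Under \eqref{hlim}, $\bar a$ is regularly varying with an index $\gamma\in[0,1]$.
\end{lemma}

\begin{proof}
For $u>0$ put $f_R(u)=\bar a(\lfloor Ru\rfloor)/\max_{R\le x\le2R}\bar a(x)$. Since $\bar a$ is even and subadditive, $f_R(u)\le2+u$. By \eqref{two},
\[
f_R(u)-f_R(v)=h_1\Big(\frac u{u+v}\Big)f_R(u+v)+o(1)
\]
locally uniformly in $u,v>0$. As $h_1(1/2)=0$, the $f_R$ are asymptotically equicontinuous. Every limit point $f$ satisfies $0\le f(u)\le2+u$ and $\max_{[1,2]}f=1$. It also belongs to the space $V$ of continuous complex functions on $(0,\infty)$ such that
\[
f(u)-f(v)=h_1\Big(\frac u{u+v}\Big)f(u+v)\qquad(u,v>0).
\]

By Schwartz's theorem \cite{Sch}, a closed translation invariant subspace of $C(\R)$ is the closed span of the exponential monomials it contains. The space $V$ is closed and invariant under dilations, so it is the closed span of those functions $u^z(\log u)^m$ that lie in it.

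If one of these has $m\ge1$, then $u^z\log u\in V$ by dilation invariance. Hence $\lam^z\log\lam=(1-\lam)^z\log(1-\lam)$. This is impossible, since only the right side is analytic at $0$. If $u^z$ and $u^w$ belong to $V$ with $z\neq w$, then
\[
\lam^z-\lam^w=(1-\lam)^z-(1-\lam)^w .
\]
The right side is analytic at $0$ and has a simple zero there. So $z$ and $w$ are positive integers, one of which is $1$. Comparing derivatives at $0$ shows that the other is $2$.

Thus $V$ is spanned either by a single power or by $u$ and $u^2$. In view of the bounds on $f$, there is only one limit point, and it equals $(u/2)^\gamma$ with $0\le\gamma\le1$. Therefore $\bar a(\lfloor Ru\rfloor)/\bar a(R)\to u^\gamma$, which is the assertion \cite[Theorem 1.9.5]{BGT}.
\end{proof}

\begin{lemma}\label{attr}
Suppose \eqref{hlim} with $h\not\equiv1/2$. If $\gamma>0$, then $EX=0$ and $X$ is in the domain of attraction of a stable law of index $1+\gamma$. If $\gamma=0$, then $S$ is relatively stable.
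\end{lemma}

\begin{proof}
Let $b_R$ be the odd function that equals $b(\lfloor Ru\rfloor)/\bar a(R)$ for $u>0$. Since $|b|\le\bar a$, we have $|b_R(u)|\le C(1+|u|)$. Let $b_*$ be a limit point of $b_R$ for weak$^*$ convergence on bounded intervals. By \eqref{two}, for almost all $u,v>0$,
\begin{equation}\label{cauchy}
b_*(u)+b_*(v)-b_*(u+v)=h_2\Big(\frac u{u+v}\Big)(u+v)^\gamma .
\end{equation}
The difference of two limit points is therefore additive almost everywhere, and hence linear. For $g\in\D$ we have $\int\hat g(u)du=\int u\hat g(u)du=0$. It follows that along the whole sequence
\[
\frac{a_R(g)}{R\,\bar a(R)}\longrightarrow D(g):=-\int\big(|u|^\gamma+b_*(u)\big)\hat g(u)\,du .
\]

If $D=0$, then $|u|^\gamma+b_*(u)$ is a polynomial of at most linear growth. Separating even and odd parts, we see that $\gamma=0$ and that $b_*$ is linear. Then $h_1=h_2=0$ by \eqref{two} and \eqref{cauchy}, so $h\equiv1/2$. Thus $D\ne0$, and Theorem \ref{T3} applies with $T(R)=R\bar a(R)$ and $\al=1+\gamma$.

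If $\gamma>0$, then $B_n=o(n)$, so $EX=0$. If $\gamma=0$, then $D(g)$ is purely imaginary for real $g$, because $b_*$ is real and odd. Hence $\Phi(t)=-i\kappa t$ with a real $\kappa\ne0$, and $S_n/B_n\to\kappa$ in probability.
\end{proof}

\noindent
\textbf{6.3.} {\sc Proof of Theorem \ref{T5}.}
\medskip

In (i) and (ii), the implication (a)$\Rightarrow$(b) is \cite[Proposition 61(i),(ii)]{U}; for finite variance see \cite[Section 29]{S}. In (i), (b)$\Rightarrow$(c) is immediate from \eqref{hit}. In (ii), the two numbers
\[
a(\pm x)+a(\pm y)-a(\pm R),\qquad x+y=R,
\]
are non-negative, and under (b) their sum is $o(\bar a(R))$. So the last term of \eqref{hit2} tends to zero, and (c) follows.

Let $S$ be relatively stable and put $M=M_++M_-$. By \cite[Theorem 7]{U}, applied to $S$ or to $-S$,
\[
a(\pm x)=M_\mp(R)+o(M(R))
\]
as $R\to\infty$ with $x/R$ in a compact subset of $(0,\infty)$. By \eqref{hit}, as $x/R\to\lam\in(0,1)$,
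\begin{equation}\label{rs}
P[\sigma^x_R<\sigma^x_0]=M_-(R)/M(R)+o(1).
\end{equation}
This gives the sufficiency in (iii).

Finally suppose \eqref{hlim} with $h\not\equiv1/2$. By Lemma \ref{attr}, either condition (a) of (i) or (ii) holds for some values of the parameters, or $S$ is relatively stable. In the first case $h$ is the function in the corresponding (c). In the second, \eqref{rs} shows that $M_-/M$ converges and that $h$ is the constant equal to its limit. The functions listed in (i)--(iii) are distinct for distinct parameters. This proves (iv) and all the remaining implications. \qed

\section{An example}

The irregular r.w.\ of \cite[Section 8.2]{U} is itself an instance of Theorem \ref{T1}(ii). Let $1<\al<2$, $x_k=2^{k^2}$ and $P[X=\pm x_k]=C_0x_k^{-\al}$ for $k\ge0$. Put
\[
\ep_k=(x_{k-1}/x_k)^{(2-\al)/4},\qquad R_k=\ep_kx_k,\qquad n_k=\big\lfloor x_k^\al/(2C_0\ep_k)\big\rfloor .
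\]
Then $x_{k-1}=o(R_k)$ and $R_k=o(x_k)$. Locally uniformly in $t\ne0$,
\[
1-\psi(t/R_k)=2C_0x_k^{-\al}\Big[1-\cos(t/\ep_k)+\tfrac12\ep_k^2t^2\{1+o(1)\}\Big].
\]
The mean of $1/(v+1-\cos\theta)$ over a period is $[v(v+2)]^{-1/2}$. Hence (P) holds with $\Phi(t)=|t|$. On the scales $R_k$ the potential function thus behaves, in the sense of (P), like that of the Cauchy process, although $X$ has finite moments of some orders greater than one.

Property (L) fails, because $\Psi_k(\pi\ep_k)\to\infty$. Up to time $n_k$ the walk makes about $1/\ep_k$ steps of size $x_k$, and $x_k$ is much larger than $R_k$. The signed count of these steps plays the part of the extra coordinate of Lemma \ref{lift}. Together with the sum of the shorter steps it forms a planar walk, and the Cauchy process is the scaling limit of the trace of that walk on a line.

\end{document}
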